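\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{Long-time Strichartz estimates on generic tori below the exponent six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Strichartz estimates on generic flat tori of every dimension $d\geq 2$, on the full time scale conjectured by Deng, Germain and Guth, for an interval of exponents $4\leq p\leq 4+c_d<6$. The data are measured in a Fourier--Lebesgue norm of exponent at most $2+\frac{2}{d-1}$. For $L^2$ data of frequency $N$ and $p=4$, we obtain the conjectured bound up to a factor $N^{1/4}$ in all dimensions.
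\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strichartz estimates on flat tori}
On $\R^d$, the Schr\"odinger group maps $L^2$ to $L^{p^*}(\R\times\R^d)$, where $p^*=\frac{2(d+2)}{d}$; see \cite{St}. On a compact manifold, one asks instead how the $L^p$ norm over $[0,T]$ of a solution of frequency at most $N$ grows with $N$ and $T$. General bounds were found in \cite{BGT}. For a flat torus $X$, the problem was raised by Bourgain \cite{B}, and the case $T=1$ was settled by Bourgain and Demeter \cite{BD}. Their theorem implies that
\begin{equation}\label{BD}
\|e^{it\Delta}f\|_{L^{p^*}([0,T]\times X)}\lesssim_\varepsilon N^\varepsilon T^{1/p^*}\|f\|_{L^2}\qquad\text{for } T\geq1 .
\end{equation}
The factor $N^\varepsilon$ has since been made precise on some two-dimensional tori \cite{HK,LSW}.

\subsection{Generic tori and long times}
For $p>p^*$, the largest $L^p$ norms come from waves that focus. They do so periodically on the square torus, but only rarely on a typical one. Deng, Germain and Guth \cite{DGG} asked: \textbf{what is the sharp Strichartz estimate over $[0,T]$ on a generic torus?} Their partial answers were applied to the growth of Sobolev norms \cite{DG} and, for $p=4$, to wave turbulence \cite{BGHS}. Related long-time problems are studied in \cite{DDMYY,In}.

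\subsection{Reformulation and genericity}
A linear change of variables brings us to $\T^d=\R^d/\Z^d$ and to the flow
$$
e^{it\Delta_Q}f(x)=\sum_{k\in\Z^d}\widehat f(k)\,e(k\cdot x-tQ(k)),\qquad e(y)=e^{2\pi i y},
$$
where $Q$ is a positive definite matrix and $Q(k)=k\cdot Qk$.

\begin{df}
The \emph{rectangular family} consists of the matrices $Q=\operatorname{diag}(\beta_1,\dots,\beta_d)$ with $\beta_i\in[1,2]$. The \emph{full family} consists of all symmetric matrices with eigenvalues in $[1,2]$. A statement holds for \emph{generic} $Q$ in a family if it holds for Lebesgue almost every member of that family.
\end{df}

The choice of the interval $[1,2]$ plays no role.

\subsection{The conjecture}
The following was conjectured in \cite{DGG} for the rectangular family, and in \cite{DGGR} for the full family.

\begin{conj}\label{conj}
Let $d\geq2$ and $p^*<p<6$. For generic $Q$, all $N,T\geq 1$ and $\operatorname{Supp}\widehat f\subset B(0,N)$,
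\begin{equation}\label{conjbound}
\|e^{it\Delta_Q}f\|_{L^p([0,T]\times\T^d)}\lesssim_\varepsilon N^\varepsilon\Big(T^{\frac1p}+N^{\frac d2-\frac{d+2}p}\Big)\|f\|_{L^2}.
\end{equation}
\end{conj}

The two terms balance at the \emph{critical time} $T=N^{\frac d2(p-p^*)}$, and this single value of $T$ implies all the others. Both papers also predict the answer for $p\geq 6$. That prediction is proved in \cite{DGG} for rectangular tori, and in \cite{DGGR} for the full family when $d=2$ and $p\geq8$.

In the range $p^*<p<6$, the method of \cite{DGG} gives \eqref{conjbound} for $T\leq N^\theta$, with $\theta$ less than half of the critical exponent $\frac d2(p-p^*)$. To our knowledge, the critical time has not been reached for any $p$ in this range.

\subsection{Obtained result: optimality, and an obstruction}
We will measure data with the norms
$$
\|f\|_{q,N}=N^{d(\frac12-\frac1q)}\|\widehat f\|_{\ell^q},\qquad q\geq2 .
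$$
For $q=2$ this is the $L^2$ norm. For $q>2$ it is comparable to the $L^2$ norm when $\widehat f$ is evenly spread over $B(0,N)$, and larger when $\widehat f$ is sparse. The first theorem shows that changing the norm does not change the expected exponents, and that sparse data are a real difficulty.

\begin{thm}\label{thmopt}
\begin{itemize}
\item[(i)] For every $Q$, $N$ and $p,q\geq2$, there is $f$ with $\operatorname{Supp}\widehat f\subset B(0,N)$ such that, for all $T\geq 1$,
$$
\|e^{it\Delta_Q}f\|_{L^p([0,T]\times\T^d)}\gtrsim\Big(T^{\frac1p}+N^{\frac d2-\frac{d+2}p}\Big)\|f\|_{q,N}.
$$
\item[(ii)] There are $c_0>0$ and a sequence $\beta^{(n)}\in[1,2]$, with $\|b\beta^{(n)}\|\geq c_0/b$ for all integers $b\geq1$, which has the following property. For every $4<p<6$, there are $N_n\to\infty$, $T_n\sim N_n^{p-4}$ and data of frequency at most $N_n$ for which, with $Q=\operatorname{diag}(1,\beta^{(n)})$, the left side of \eqref{conjbound} exceeds the right side (taken with $\varepsilon=0$) by a factor $\gtrsim N_n^{(p-4)(6-p)/(4p)}$.
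\end{itemize}
\end{thm}

Thus, for $d=2$, Conjecture~\ref{conj} cannot be deduced from a Diophantine lower bound on $\|b\beta\|$, in contrast with the theorem of \cite{DGG} for $p\geq6$. This is proved in Section~\ref{secopt}.

\subsection{Obtained result: the critical time is reached}
Our main theorem is the following.

\begin{thm}\label{thmmain}
Let $d\geq2$ and let $Q$ be generic in either family. There is $c_d>0$ such that, for $4\leq p\leq4+c_d$, all $N,T\geq1$ and $\operatorname{Supp}\widehat f\subset B(0,N)$,
$$
\|e^{it\Delta_Q}f\|_{L^p([0,T]\times\T^d)}\lesssim_\varepsilon N^\varepsilon\Big(T^{\frac1p}+N^{\frac d2-\frac{d+2}p}\Big)\|f\|_{q,N},\qquad q=\frac{2dp}{dp-4}\leq2+\frac2{d-1}.
$$
For the full family one can take $c_d=\frac2d$. For the rectangular family one can take $c_2=\frac12$ and $c_d=c_{d-1}/(4d^2)$.
\end{thm}

By Theorem~\ref{thmopt}(i), the dependence on $N$ and $T$ is sharp. In particular, \eqref{conjbound} holds in these ranges for all data with $\|\widehat f\|_{\ell^\infty}\lesssim N^{-d/2}\|f\|_{L^2}$, whatever the phases of the coefficients. On a generic two-dimensional flat torus this covers $4\leq p\leq5$, which is half of the open range.

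At $p=4$, the exponent relevant to the cubic equation, we can come closer to $L^2$.

\begin{thm}\label{thmfour}
Let $d\geq3$ and let $Q$ be generic in either family. For $N,T\geq1$ and $\operatorname{Supp}\widehat f\subset B(0,N)$,
\begin{align}
\|e^{it\Delta_Q}f\|^4_{L^4([0,T]\times\T^d)}&\lesssim_\varepsilon N^\varepsilon\big(T+N^{d-2}\big)\|f\|^4_{q,N},\qquad q=2+\frac2{2d-1},\label{fourq}\\
\|e^{it\Delta_Q}f\|^4_{L^4([0,T]\times\T^d)}&\lesssim_\varepsilon N^\varepsilon\Big(TN^{\frac{d-2}{d-1}}+T^{\frac1{d-1}}N^{d-2}\Big)\|f\|^4_{L^2}.\label{fourtwo}
\end{align}
\end{thm}

Hence \eqref{conjbound} holds at $p=4$, for all $L^2$ data and all $T$, up to a factor $N^{\frac{d-2}{4(d-1)}}<N^{1/4}$. At the critical time, the loss in \cite{DGG} is $N^{9/52}$ for $d=3$, where ours is $N^{1/8}$. For $d\geq4$ it is $N^{\frac{d(d-2)}{8(d-1)}}$, so that we divide the exponent by $d/2$.

We do not prove Conjecture~\ref{conj} itself. With $q=2$ and no loss, it remains open for every $p^*<p<6$.

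Theorem~\ref{thmfour} is proved in Section~\ref{secfour}, and Theorem~\ref{thmmain} in Sections~\ref{secfull} and~\ref{secrect}. We make no use of the fundamental solution over long times. Instead, we observe that a peak of $|u|^2$ forces a spatial average $g$ of $|u|^2$ to exceed its mean, and that this excess lasts much longer than the peak. The variance of $g$ is quartic in $u$, so it can be bounded over long times by counting lattice points. This is a form of the high-low method of Guth, Maldague and Wang \cite{GMW}, with a Diophantine count in place of the Kakeya estimate. The use of $\ell^q$ norms is in the spirit of \cite{DGW}. The exponent $q$ is close to $2$ because the count has $d$ moments, a phenomenon familiar from \cite{EMM}.

\subsection{Notations}\label{notations}
We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $d,p,Q$, and $A\preceq B$ if $A\lesssim_\varepsilon N^\varepsilon B$ for all $\varepsilon>0$. For $y\in\R$, $\|y\|$ is the distance from $y$ to $\Z$.

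In Sections~\ref{secfour} to~\ref{secrect}, $N$ and $T$ are powers of $2$, and frequencies lie in $[0,N)^d$. This is allowed by Galilean invariance. We also assume that $T$ is at most a fixed power of $N$. Indeed, the flow preserves $|\widehat f|$, so the theorems for $T>N^d$ follow by cutting $[0,T]$ into intervals of length $N^d$. We put
$$
\nu=\frac{N^{d-2}}T,\qquad \langle F\rangle=\frac1T\int_0^T\int_{\T^d}F\,dx\,dt .
$$

We allow solutions with coefficients $a_k$ in a Hilbert space, and write
$$
u=\sum_{k\in[0,N)^d}a_k\,e(k\cdot x-tQ(k)),\qquad \rho=|u|^2=\sum_h c_h(t)e(h\cdot x),\qquad m_k=|a_k|^2 .
$$
For $0<\delta\leq1$, we call $u$ \emph{$\delta$-spread} if
$$
\sum_km_k\leq1\qquad\text{and}\qquad m_k\leq\frac1{\delta N^d}\quad\text{for all }k.
$$
In that case $\rho\leq N^d$.

For $I\subset\{1,\dots,d\}$ and a function $F$ of $(t,x)$, let $F_I$ be the average of $F$ over the variables $x_i$, $i\notin I$. If $Q$ is diagonal, Parseval's identity gives $\rho_I=|u^I|^2$, where $u^I$ is the solution in dimension $|I|$, with parameters $(\beta_i)_{i\in I}$, whose coefficient at $k'$ is the vector $(a_{(k',k'')})_{k''}$. If $u$ is $\delta$-spread, then so is $u^I$.

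Finally, $\cH=\Z^d\setminus\{0\}$ for the full family, and $\cH=(\Z\setminus\{0\})^d$ for the rectangular family.

\section{Optimality, and a Diophantine counterexample}\label{secopt}

\subsection*{Proof of Theorem~\ref{thmopt}}

\step{Step 1: proof of (i).} Let $\widehat f=N^{-d/2}\one_{B(0,N)}$, so that $\|f\|_{q,N}\sim\|f\|_{L^2}\sim1$. The lower bound $T^{1/p}$ follows from H\"older's inequality and the conservation of mass. Moreover, $|e^{it\Delta_Q}f|\gtrsim N^{d/2}$ for $|x|\leq c/N$ and $0\leq t\leq c/N^2$, which gives the other term.

\step{Step 2: a ratio of squares which is badly approximable.} Let $r>s$ be large consecutive Fibonacci numbers and let $\varphi$ be the golden ratio. Then $r^2-rs-s^2=\iota\in\{\pm1\}$ and $|r/s-\varphi|\leq s^{-2}$. Also $\varphi^2=\varphi+1$, and $\|b\varphi\|\gtrsim1/|b|$ for nonzero integers $b$. We claim that $y=r^2/s^2$ satisfies
\begin{equation}\label{bad}
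\|by\|\gtrsim 1/b\qquad\text{for }1\leq b<s^2 .
\end{equation}
Let $c$ be a small constant. If $b\leq cs$, then $\|by\|\geq\|b\varphi\|-O(b/s^2)\gtrsim1/b$.

If $b>cs$, let $l\neq0$ be the residue of $br^2$ modulo $s^2$ with least absolute value, so that $\|by\|=|l|/s^2$. We must show that $b|l|\gtrsim s^2$, which is clear if $|l|>cs$. Suppose that $|l|\leq cs$. Modulo $s^2$ we have $r^2\equiv\iota+rs$, whose inverse is $\iota-rs$. Thus $b\equiv l(\iota-rs)$, and
$$
\frac b{s^2}\geq\Big\|\frac{l\iota}{s^2}-\frac{lr}s\Big\|\geq\|l\varphi\|-\frac{2|l|}{s^2}\gtrsim\frac1{|l|}.
$$
This proves \eqref{bad}.

By \eqref{bad}, the partial quotients of $y$ are bounded by an absolute constant. Appending infinitely many $1$'s to its continued fraction gives a number $y'$ with $|y'-y|\leq s^{-4}$ and $\|by'\|\gtrsim1/b$ for all $b\geq1$. We take $\beta=y'/2$. It lies in $[1,2]$ and satisfies $\|b\beta\|\geq\frac12\|by'\|\gtrsim1/b$.

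\step{Step 3: proof of (ii).} We use data on a sublattice, as Kishimoto \cite{Ki} did for $p=4$. Let $M\sim s^{(6-p)/(p-2)}$ be an integer and put
$$
f(x)=\frac1M\sum_{0\leq j_1,j_2<M}e(rj_1x_1+sj_2x_2),\qquad N=2rM,\qquad T=\frac{cs^2}{M^2}.
$$
Then $\|f\|_{L^2}=1$, $T\sim N^{p-4}$ and $M\sim N^{(6-p)/4}$. On the support of $\widehat f$,
$$
Q(rj_1,sj_2)=\frac{r^2}2\,(2j_1^2+j_2^2)+O(M^2s^{-2}).
$$
Hence $|e^{it\Delta_Q}f|\geq M/2$ whenever $0\leq t\leq T$, $\|r^2t/2\|\leq cM^{-2}$ and $\|rx_1\|,\|sx_2\|\leq c/M$. These conditions define a set of measure $\sim TM^{-4}$. Therefore $\|e^{it\Delta_Q}f\|_{L^p}^p\gtrsim TM^{p-4}$, whereas the $p$-th power of the right side of \eqref{conjbound}, with $\varepsilon=0$, is $\sim T$. \qed

\section{The case $p=4$}\label{secfour}

\begin{thm}\label{thmL4}
Let $d\geq2$ and let $Q$ be generic in either family. If $u$ is $\delta$-spread, then
$$
\langle\rho^2\rangle\preceq\delta^{-1/d}(1+\nu).
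$$
\end{thm}

\subsection{A generic Diophantine property}
For $\omega\in\R^d$, let
$$
D(\omega)=\#\big\{v\in\Z^d\setminus\{0\}:\ |v|_\infty\leq N,\ |\omega\cdot v|\leq1/T\big\}.
$$

\begin{lem}\label{dioph}
Let $d\geq1$ and let $Q$ be generic in either family. For every dyadic $1\leq\sigma\leq N$,
$$
\sum_{h\in\cH,\ |h|_\infty\leq\sigma}D(Qh)^d\preceq\sigma^d(\kappa+\kappa^d),\qquad\text{where }\kappa=\frac{N^{d-1}}{\sigma T}.
$$
\end{lem}

\begin{proof}
We use two classical facts. First, if a convex body in a $j$-dimensional space contains $j+1$ affinely independent points of a lattice of covolume $H$, then the number of lattice points in it is $\lesssim\operatorname{vol}/H$. This follows by triangulating their convex hull. Second, for $1\leq j<d$, there are $\lesssim H_0^d$ rational subspaces $V\subset\R^d$ of dimension $j$ such that $V\cap\Z^d$ has covolume at most $H_0$ (Schmidt \cite{S}).

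\step{Step 1: an integral over $\omega$.} Let $\Omega=\{1\leq|\omega|\leq2\sqrt d\,\sigma\}$. We claim that
\begin{equation}\label{integral}
\int_\Omega D(\omega)^d\,d\omega\lesssim\log(2N)\,\sigma^d(\kappa+\kappa^d).
\end{equation}
Suppose that $D(\omega)\geq1$. Let $V$ be the span of the vectors counted by $D(\omega)$, let $j=\dim V$, let $H$ be the covolume of $V\cap\Z^d$, and let $\omega_V$ be the orthogonal projection of $\omega$ on $V$. The first fact gives
\begin{equation}\label{count}
D(\omega)\lesssim\frac{N^{j-1}}H\min\Big(N,\frac1{T|\omega_V|}\Big).
\end{equation}
If $j=d$, then $D(\omega)\lesssim N^{d-1}/(T|\omega|)$. These $\omega$ contribute $\lesssim\log(2N)\sigma^d\kappa^d$ to the integral.

If $j<d$ and $D(\omega)\geq K$, then \eqref{count} gives $H\lesssim N^j/K$ and $|\omega_V|\lesssim N^{j-1}/(TKH)$. By the second fact, the set of such $\omega\in\Omega$ has measure
$$
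\lesssim\sum_{V:\ H\lesssim N^j/K}\sigma^{d-j}\Big(\frac{N^{j-1}}{TKH}\Big)^j\lesssim\sigma^{d-j}\Big(\frac{N^{j-1}}{TK}\Big)^j\Big(\frac{N^j}K\Big)^{d-j}=\frac{\sigma^d\kappa^j}{K^d}.
$$
Multiplying by $K^d$ and summing over $j$ and over dyadic $K\lesssim N^d$ proves \eqref{integral}.

\step{Step 2: averaging over $Q$.} Let $w_h(\omega)$ be the density of the image of Lebesgue measure on the family under $Q\mapsto Qh$. It is supported in $|h|\leq|\omega|\leq2|h|$.

For the rectangular family and $h\in\cH$, we have $w_h(\omega)=\prod_i|h_i|^{-1}\one_{[1,2]}(\omega_i/h_i)$. For the full family, $w_h\lesssim|h|^{-d}$. Indeed, if for instance $|h_1|=|h|_\infty$, then the map $(Q_{11},\dots,Q_{1d})\mapsto Qh$, with the remaining free entries fixed, has Jacobian $|h_1|^d$.

In both cases $\sum_{h\in\cH}w_h\lesssim1$. So the integral over $Q$ of the sum in the lemma is bounded by \eqref{integral}. By Markov's inequality, the measure of the set of $Q$ for which that sum exceeds $N^\varepsilon\sigma^d(\kappa+\kappa^d)$ is $\lesssim N^{-\varepsilon}\log(2N)$. For each $N$ there are $O(\log^2(2N))$ pairs $(\sigma,T)$. Since $N$ is dyadic, the Borel--Cantelli lemma concludes the proof.
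\end{proof}

For the rectangular family, we include in the genericity assumption that the lemma holds for every subfamily $(\beta_i)_{i\in I}$.

\subsection{Bounds on the Fourier coefficients of $\rho$}

\begin{lem}\label{variance}
Let $d\geq1$, let $Q$, $\sigma$, $\kappa$ be as in Lemma~\ref{dioph}, and let $u$ be $\delta$-spread. Put $r(h)=\sum_km_km_{k+h}$ and $S=\sum_{|h|_\infty\leq\sigma}r(h)$. Then
$$
\sum_{h\in\cH,\ |h|_\infty\leq\sigma}\frac1T\int_0^T|c_h|^2\,dt\preceq S+S^{1-\frac1d}\,\delta^{-\frac1d}\,\frac\sigma N\,\big(\kappa^{\frac1d}+\kappa\big).
$$
\end{lem}

\begin{proof}
We have $c_h(t)=e(-tQ(h))\sum_kb_k\,e(-2t\,Qh\cdot k)$, where $b_k$ is the inner product of $a_{k+h}$ and $a_k$. Thus $\sum_k|b_k|^2\leq r(h)$. Take an integrable $\psi\geq\one_{[0,1]}$ with $\widehat\psi$ supported in $[-1,1]$. Then
$$
\frac1T\int\psi\Big(\frac tT\Big)|c_h|^2\,dt\lesssim\sum_{|Qh\cdot(k-k')|\leq1/T}|b_k||b_{k'}|\leq\big(1+D(Qh)\big)r(h).
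$$
Since $r(h)\leq1/(\delta N^d)$, the $\ell^{d/(d-1)}$ norm of $r$ on $|h|_\infty\leq\sigma$ is at most $S^{1-1/d}\delta^{-1/d}N^{-1}$. Now sum over $h$, using H\"older's inequality and Lemma~\ref{dioph}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmL4}}
Since $m_k\leq1$, we may assume that $\delta\geq N^{-d}$. We use Parseval's identity, the bound $c_0\leq1$, and Lemma~\ref{variance} with $\sigma=N$ and $S\leq1$. For the full family we have $\kappa=\nu$, and this gives the result.

For the rectangular family, we group the vectors $h\neq0$ according to the set $I$ of their nonzero coordinates. Let $m=|I|$. The corresponding $c_h$ are Fourier coefficients of $\rho_I=|u^I|^2$. We apply Lemma~\ref{variance} to $u^I$ in dimension $m$, where $\kappa=\nu N^{m-d}$. These $h$ therefore contribute
$$
\preceq1+\delta^{-\frac1m}\Big(\nu^{\frac1m}N^{-\frac{d-m}m}+\nu N^{-(d-m)}\Big).
$$
As $\delta\geq N^{-d}$, we have $\delta^{-1/m}\leq\delta^{-1/d}N^{(d-m)/m}$. So the contribution is $\preceq\delta^{-1/d}(1+\nu)$. \qed

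\subsection{Proof of Theorem~\ref{thmfour}}\label{flat}

\step{Step 1: reduction to flat data.} The coefficients of $f$ smaller than $N^{-d}\|\widehat f\|_{\ell^\infty}$ contribute a solution bounded pointwise by $\|\widehat f\|_{\ell^\infty}$, which is acceptable. The others split into $O(\log (2N))$ classes, in each of which $|\widehat f|$ varies by a factor at most $2$.

We may thus assume that $\|f\|_{L^2}=1$ and that $|\widehat f|\sim|A|^{-1/2}$ on its support $A$. Then $u=e^{it\Delta_Q}f$ is $\delta$-spread with $\delta\sim|A|/N^d$, and
\begin{equation}\label{normflat}
\|f\|_{q,N}\sim\delta^{\frac1q-\frac12}.
\end{equation}

\step{Step 2: conclusion.} For $q=2+\frac2{2d-1}$, formula \eqref{normflat} reads $\|f\|_{q,N}^4\sim\delta^{-1/d}$. So \eqref{fourq} is Theorem~\ref{thmL4}.

Next, $\rho\leq|A|$, so \eqref{BD} gives $\langle\rho^2\rangle\preceq|A|^{1-2/d}$. On the other hand, Theorem~\ref{thmL4} gives $\langle\rho^2\rangle\preceq N|A|^{-1/d}(1+\nu)$. Take the geometric mean of these two bounds with weights $\frac1{d-1}$ and $\frac{d-2}{d-1}$. The powers of $|A|$ cancel, leaving
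$$
\langle\rho^2\rangle\preceq\big(N(1+\nu)\big)^{\frac{d-2}{d-1}},
$$
which is \eqref{fourtwo}. \qed

\section{Exponents $p>4$ for the full family}\label{secfull}

For $\Lambda>0$, put $\Psi_u(\Lambda)=\langle\rho^2\one_{\rho\geq\Lambda}\rangle$.

\begin{thm}\label{thmfull}
Let $d\geq2$ and let $Q$ be generic in the full family. If $u$ is $\delta$-spread and $\Lambda\geq1$, then
$$
\Psi_u(\Lambda)\preceq\delta^{-2/d}\big(\Lambda^{-1/d}+\nu\big).
$$
\end{thm}

\subsection{A local estimate}
Fix a function $\phi$ on $\R^d$ such that $\phi(y)\sim(1+|y|)^{-d-1}$, $\int\phi=1$, and $\widehat\phi$ is supported in $[-1,1]^d$. One obtains it by convolving $(1+|y|)^{-d-1}$ with a suitable nonnegative Schwartz function. For dyadic $1\leq\sigma\leq N$, let $M=N/\sigma$ and
\begin{equation}\label{defg}
g(t,x)=\int_{\R^d}\rho(t,x-y)\,\sigma^d\phi(\sigma y)\,dy=\sum_{|h|_\infty\leq\sigma}\widehat\phi(h/\sigma)\,c_h(t)\,e(h\cdot x).
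\end{equation}
The next lemma holds for every $Q$ in either family.

\begin{lem}\label{local}
Let $d\geq2$ and $R\geq1$. Assume that the frequencies of $u$ lie in $O(R)$ cubes of side $\sigma$. There is a constant $c>0$ such that, for all $\Lambda>0$,
$$
\Psi_u(\Lambda)\lesssim\min\big(R^2,\,MR^{1-\frac2d}\big)\,\big\langle g^2\one_{g\geq c\Lambda/R}\big\rangle .
$$
\end{lem}

\begin{proof}
Tile $[0,T]\times\T^d$ by cells, each the product of an interval of length $1/(N\sigma)$ and a cube of side $1/\sigma$. Fix a cell $B$ and any point $(t_0,x_0)\in B$. Put $v(y)=u(t_0,x_0+y)$ for $y\in\R^d$, and
$$
G=g(t_0,x_0)\sim\sigma^d\int_{\R^d}|v(y)|^2(1+\sigma|y|)^{-d-1}\,dy .
$$
The points of $B$ have the form $(t_0+s,x_0+y)$ with $|s|\leq1/(N\sigma)$ and $|y|\leq\sqrt d/\sigma$. If $\chi\in C_c^\infty(\R^d)$ equals $1$ on the frequencies of $u$, then
$$
u(t_0+s,x_0+y)=K_s*v(y),\qquad\widehat{K_s}(\xi)=\chi(\xi)e(-sQ(\xi)).
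$$

\step{Step 1: a pointwise bound.} Choose $\chi$ supported in the $O(\sigma)$-neighborhood of the cubes, with $|\partial^\alpha\chi|\lesssim_\alpha\sigma^{-|\alpha|}$. On this neighborhood, $|s\nabla Q|\lesssim\sigma^{-1}$ and $|s\nabla^2Q|\lesssim\sigma^{-2}$. Hence $|\partial^\alpha\widehat{K_s}|\lesssim_\alpha\sigma^{-|\alpha|}$, and Plancherel's theorem gives
$$
\int|K_s(z)|^2(1+\sigma|z|)^{d+1}\,dz\lesssim R\sigma^d .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{pointwise}
\sup_B\rho\lesssim RG .
\end{equation}

\step{Step 2: a dispersive bound.} Now choose $\chi=\chi_0(\cdot/N)$ with $\chi_0$ fixed. For $|z|\geq C/\sigma$, with $C\geq\sqrt d$ large, the phase in $K_s(z)$ is nonstationary, so that
$$
|K_s(z)|\lesssim N^d(N|z|)^{-d-1}\leq\sigma^d(\sigma|z|)^{-d-1}.
$$
Write $v=v'+v''$, where $v'$ is the restriction of $v$ to the ball of radius $2C/\sigma$. The last bound gives $|K_s*v''|\lesssim G^{1/2}$ on the cell.

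To $K_s*v'$ we apply the Strichartz estimate on $\R^d$, which extends to Hilbert-valued data by Minkowski's inequality. It gives
$$
\|K_s*v'\|_{L^{p^*}(ds\,dy)}^{p^*}\lesssim\|v'\|_{L^2}^{p^*}\lesssim\sigma^{-d-2}G^{p^*/2}.
$$
Since $\sigma^{-d-2}=M|B|$ and $p^*/2=1+\frac2d$, we conclude that
\begin{equation}\label{disp}
\int_B\rho^{1+\frac2d}\lesssim M|B|\,G^{1+\frac2d}.
\end{equation}

\step{Step 3: conclusion.} By \eqref{pointwise} and \eqref{disp},
$$
\int_B\rho^2\lesssim\min\big(R^2,MR^{1-\frac2d}\big)\,|B|\,g(t_0,x_0)^2\qquad\text{for every }(t_0,x_0)\in B .
$$
If $B$ meets $\{\rho\geq\Lambda\}$, then \eqref{pointwise} also shows that $g\geq c\Lambda/R$ on all of $B$. It remains to average over $(t_0,x_0)\in B$ and to sum over these cells.
\end{proof}

\subsection{Proof of Theorem~\ref{thmfull}}\label{prooffull}
Steps 1 and 2 are valid for both families. Let $L=2+\log_2N$ and $\Lambda'=\Lambda/L^2$. Let $R$ be a parameter with $1\leq R<\Lambda'$.

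\step{Step 1: choice of the scale.} Call a dyadic subcube $\tau$ of $[0,N)^d$, of side between $1$ and $N$, \emph{light} if $\sum_{k\in\tau}m_k\leq1/R$. A frequency that lies in no light cube has $m_k>1/R$. There are fewer than $R$ such frequencies, so their contribution $u_*$ satisfies $|u_*|^2\leq R<\Lambda'$.

The remaining frequencies are partitioned by the maximal light cubes. Let $u_\sigma$ be the contribution of the maximal light cubes of side $\sigma$. It is $\delta$-spread. Since $u$ is the sum of the $L$ functions $u_*$ and $u_\sigma$,
\begin{equation}\label{split}
\Psi_u(\Lambda)\leq L^4\sum_\sigma\Psi_{u_\sigma}(\Lambda').
\end{equation}

Fix $\sigma$ with $u_\sigma\neq0$. If $\sigma<N$, the parent of a maximal light cube of side $\sigma$ has mass greater than $1/R$. So there are at most $R$ such parents, and $(2\sigma)^d/(\delta N^d)>1/R$. Thus $u_\sigma$ has frequencies in at most $2^dR$ cubes of side $\sigma$, and
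\begin{equation}\label{Mbound}
M\leq2(R/\delta)^{1/d}.
\end{equation}
Both conclusions are trivial if $\sigma=N$. Finally, since the cubes are light, the quantity $S$ of Lemma~\ref{variance} for $u_\sigma$ is at most $3^d/R$.

\step{Step 2: the variance.} Define $g$ by \eqref{defg} from $u_\sigma$, and let $g^\circ$ be the part of its Fourier series with $h\in\cH$. In Lemma~\ref{variance} we have $\kappa=M\nu$, so that
$$
\langle|g^\circ|^2\rangle\preceq R^{-1}+R^{-1+\frac1d}\,\delta^{-\frac1d}\,M^{-1}(1+M\nu).
$$
Multiplying by $MR^{1-2/d}$ and using \eqref{Mbound}, we get
\begin{equation}\label{main}
MR^{1-\frac2d}\langle|g^\circ|^2\rangle\preceq MR^{-\frac2d}+(\delta R)^{-\frac1d}(1+M\nu)\lesssim\delta^{-\frac2d}\big(R^{-\frac1d}+\nu\big).
\end{equation}

\step{Step 3: conclusion.} Take $R=c\Lambda'/2$, where $c\leq1$ is the constant of Lemma~\ref{local}. If this number is less than $1$, then $\Lambda\preceq1$ and the theorem follows from Theorem~\ref{thmL4}.

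Otherwise, note that $g-g^\circ=c_0\leq1$ for the full family. Hence $g\leq2g^\circ$ wherever $g\geq c\Lambda'/R=2$. Lemma~\ref{local} and \eqref{main} then give
$$
\Psi_{u_\sigma}(\Lambda')\preceq\delta^{-2/d}\big(\Lambda^{-1/d}+\nu\big),
$$
and \eqref{split} completes the proof. \qed

\subsection{From level sets to Theorem~\ref{thmmain}}\label{levels}
Suppose that, for some $\gamma>0$, all $\delta$-spread solutions satisfy $\Psi_u(\Lambda)\preceq\delta^{-2/d}(\Lambda^{-\gamma}+\nu)$ for $\Lambda\geq1$. Let $4\leq p\leq4+2\gamma$. Summing over dyadic $1\leq\Lambda\leq N^d$, we find
$$
\langle\rho^{p/2}\rangle\lesssim1+\sum_\Lambda\Lambda^{\frac p2-2}\Psi_u(\Lambda)\preceq\delta^{-\frac2d}\Big(1+N^{d(\frac p2-2)}\nu\Big).
$$
In other words,
$$
\|u\|_{L^p([0,T]\times\T^d)}\preceq\delta^{-\frac2{dp}}\Big(T^{\frac1p}+N^{\frac d2-\frac{d+2}p}\Big).
$$
For flat data and $q=\frac{2dp}{dp-4}$, formula \eqref{normflat} reads $\|f\|_{q,N}\sim\delta^{-2/(dp)}$. The reduction of Section~\ref{flat} therefore yields Theorem~\ref{thmmain} with $c_d=2\gamma$. For the full family, Theorem~\ref{thmfull} allows $\gamma=1/d$.

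\section{Exponents $p>4$ for the rectangular family}\label{secrect}

By Section~\ref{levels}, the following result completes the proof of Theorem~\ref{thmmain}.

\begin{thm}\label{thmrect}
Let $d\geq2$ and let $Q$ be generic in the rectangular family. Put $\gamma_2=\frac14$ and $\gamma_d=\gamma_{d-1}/(4d^2)$. If $u$ is $\delta$-spread and $\Lambda\geq1$, then
$$
\Psi_u(\Lambda)\preceq\delta^{-2/d}\big(\Lambda^{-\gamma_d}+\nu\big).
$$
\end{thm}

The new difficulty is that two vectors with disjoint supports are orthogonal for every diagonal $Q$. For this reason, the Fourier coefficients of $g$ with $h\notin\cH$ are not small. They belong to lower-dimensional solutions, and we handle them by induction on $d$.

\subsection*{Proof of Theorem~\ref{thmrect}}
By Theorem~\ref{thmL4}, we may assume that $\nu\leq1$ and that $\Lambda\geq(CL)^4$ for a large constant $C$. We keep the notations of Section~\ref{prooffull}, with $1\leq R\leq\Lambda^{1/2}$. Then $\Lambda'/R\geq C^2$.

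\step{Step 1: a recursive inequality.} By inclusion-exclusion,
$$
g^\circ=\sum_{I\subset\{1,\dots,d\}}(-1)^{d-|I|}g_I .
$$
So at each point, either $|g^\circ|\geq2^{-d}g$, or $g_I\geq2^{-d}g$ for some proper subset $I$. Put $\Gamma=2^{-d-1}c\Lambda'/R$, so that $\Gamma\geq1$ if $C$ is large enough. Since $g_\emptyset\leq1$, we obtain
$$
g^2\one_{g\geq c\Lambda'/R}\lesssim|g^\circ|^2+\sum_{0<|I|<d}(g_I-\Gamma)_+^2 .
$$
The function $g_I$ is an average of spatial translates of $|u_\sigma^I|^2$. By Jensen's inequality, $\langle(g_I-\Gamma)_+^2\rangle\leq\Psi_{u_\sigma^I}(\Gamma)$. Combining \eqref{split}, Lemma~\ref{local}, \eqref{Mbound} and \eqref{main} gives
\begin{equation}\label{rec}
\Psi_u(\Lambda)\preceq\delta^{-\frac2d}\big(R^{-\frac1d}+\nu\big)+\min\big(R^2,\delta^{-\frac1d}R^{1-\frac1d}\big)\max_{\sigma,\ 0<|I|<d}\Psi_{u_\sigma^I}(\Gamma).
\end{equation}

\step{Step 2: the case $d=2$.} In dimension one, Bourgain \cite{B} proved that the $L^6$ norm of a solution over one time period is $\preceq\|f\|_{L^2}$. This extends to Hilbert-valued data by Minkowski's inequality. Hence, in any ambient dimension,
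\begin{equation}\label{oned}
\Psi_{u_\sigma^I}(\Gamma)\leq\Gamma^{-1}\langle|u_\sigma^I|^6\rangle\preceq\Gamma^{-1}\qquad\text{if }|I|=1 .
\end{equation}
For $d=2$, inequality \eqref{rec} becomes
$$
\Psi_u(\Lambda)\preceq\delta^{-1}\big(R^{-1/2}+\nu+R^{3/2}\Lambda^{-1}\big).
$$
The choice $R=\Lambda^{1/2}$ proves the theorem with $\gamma_2=\frac14$.

\step{Step 3: the case $d\geq3$.} Let $\gamma=\gamma_{d-1}$, and note that $\gamma\leq1/d$. We may assume that $\Gamma\leq N^d$, since otherwise $\Psi_{u_\sigma^I}(\Gamma)=0$.

If $2\leq m=|I|<d$, then $N^{m-2}/T\leq\nu/N\leq\Gamma^{-1/d}$. So the induction hypothesis gives
$$
\Psi_{u_\sigma^I}(\Gamma)\preceq\delta^{-1}\Gamma^{-\gamma}.
$$
By \eqref{oned}, this also holds for $m=1$. On the other hand, Jensen's inequality and Theorem~\ref{thmL4} in dimension $d$ give
$$
\Psi_{u_\sigma^I}(\Gamma)\leq\langle|u_\sigma|^4\rangle\preceq\delta^{-1/d}.
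$$
The geometric mean of these two bounds, with weights $\frac1d$ and $1-\frac1d$, is at most $\delta^{-2/d}\Gamma^{-\gamma/d}$. Inserting it in \eqref{rec}, and using the first entry of the minimum, we find
$$
\Psi_u(\Lambda)\preceq\delta^{-\frac2d}\big(R^{-\frac1d}+\nu+R^3\Lambda^{-\frac\gamma d}\big).
$$
The choice $R=\Lambda^{\gamma/(4d)}$ proves the theorem with $\gamma_d=\gamma/(4d^2)$. \qed

\end{document}
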